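\documentclass[12pt, a4paper]{amsart}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Optimal curves of genus 3 over binary fields and prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Write $N_q(g)$ for the largest number of rational points on a smooth,
projective, geometrically irreducible curve of genus $g$ over $\F_q$, and put
$m:=[2\sqrt q]$. J-P.~Serre \cite{Se} proved that $N_q(g)\leq q+1+gm$. The
amount by which a curve falls short of this bound is its {\sl defect}, and a
curve of defect $0$ is called {\sl optimal}. For $g\leq 2$ the number $N_q(g)$
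is known for every $q$, by \cite{Deu} and \cite{Se}.

J.~Top \cite{Top} determined $N_q(3)$ for all $q<100$. The defect never
exceeds $3$ in his table. K.~Lauter and Serre \cite{La2} showed that over
every finite field some curve $C$ of genus $3$ satisfies
$|\#C(\F_q)-q-1|\geq 3m-3$. Their method does not give the sign, because an
indecomposable principally polarized abelian threefold is in general a Jacobian
only up to a quadratic twist.

The sign has been controlled for many square $q$ (see \cite{Ibu}, \cite{NR1})
and in some small characteristics. After work of R.~Auer and Top \cite{AT},
J.-F.~Mestre \cite{Me} proved that $N_q(3)\geq q+3m-2$ in characteristic $3$,
and obtained a weaker bound in characteristic $7$. For $q=2^n$ with $n$ odd,
E.~Nart and C.~Ritzenthaler \cite{NR2} constructed optimal curves when
$m\equiv 1,5,7\bmod 8$, and curves of defect $3$ when $m\equiv 0,2,6\bmod 8$.
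They left open the classes $m\equiv 3,4\bmod 8$; see also \cite[\S~5.1]{Ri}.
For prime fields, the existence of optimal curves for infinitely many primes is
listed as an open question in \cite[\S~2]{BHLR}.

This note extends Top's determination of $N_q(3)$ in two ways. First, we settle
the two missing classes in characteristic $2$. Together with \cite{NR1} and
\cite{NR2} this gives the following.

\begin{prop}\label{even}
Let $q=2^n\geq 64$.
\begin{enumerate}
\item If $n$ is even or $m$ is odd, then $N_q(3)=q+1+3m$.
\item If $n$ is odd and $m$ is even, then $N_q(3)$ equals $q+3m-2$ or
$q+3m-1$. It equals $q+3m-2$ if
$$2\sqrt q-m<1-4\cos^2(3\pi/7)=0.8019\ldots$$
\end{enumerate}
\end{prop}

Top's table covers $q\leq 32$. So it is now known exactly which fields of
characteristic $2$ carry an optimal curve of genus $3$, and
$N_q(3)\geq q+1+3m-3$ holds for {\em every} even $q$. The constant $3$ is best
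possible, as $q=128$ shows. Two values outside the range of \cite{NR2} are
$N_{2^{17}}(3)=133242$ and $N_{2^{33}}(3)=2^{33}+556090$.

Second, we determine $N_q(3)$ for a positive proportion of the primes.

\begin{prop}\label{odd}
Let $q$ be a prime power with $\gcd(q,6)=1$. Let $t\equiv q+1\bmod 4$ be an
integer prime to $q$, and put $D:=4q-t^2$. Assume that
$$D\equiv 1\bmod 3\ \mbox{ and }\ D>64,\qquad\mbox{or}\qquad
D\equiv 0\bmod 9\ \mbox{ and }\ D>576.$$
Then some hyperelliptic curve of genus $3$ over $\F_q$ has exactly $q+1+3t$
rational points.

In particular $N_q(3)=q+1+3m$ whenever $t=m$ satisfies these conditions. The
primes $q$ for which it does have density $11/72$.
\end{prop}

For example, $N_{419}(3)=540$. Taking $t=m-1$ gives a curve of defect $3$ for a
further set of primes of density $11/72$.

One would like to have $N_q(3)\geq q+1+3m-3$ for all $q$, and we do not prove
this for general odd $q$. Nor can we decide between the two values in
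Proposition~\ref{even}(2) when $2\sqrt q-m$ exceeds $0.8019\ldots$; the first
such field is $\F_{2^{29}}$.

Proposition~\ref{even} is proven in Sections~\ref{UB} and~\ref{Two}, and
Proposition~\ref{odd} in Section~\ref{Hyp}.

\section{Upper bounds}\label{UB}
Apart from Serre's bound we need one estimate. It is due to Nart and
Ritzenthaler \cite[\S~4]{NR2}, who state it only for $m\equiv0,2,6\bmod 8$, so
we recall the argument.

\begin{prop}\label{upper}
Let $q=2^n$ with $n\geq 3$ odd, and suppose that $m$ is even. Then
$N_q(3)\leq q+3m-1$, and equality implies $2\sqrt q-m\geq 1-4\cos^2(3\pi/7)$.
\end{prop}

\begin{proof}
Let $\prod_{i=1}^3(X^2+x_iX+q)$ be the Weil polynomial of a curve of defect at
most $2$. The numbers $y_i:=m+1-x_i$ are totally positive algebraic integers
with sum at most $5$. By the list of such triples in \cite{La1}, one of the
following holds:
\begin{itemize}
\item[(a)] some $x_i$ equals $m$;
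\item[(b)] the $y_i$ are $2$ and $(3\pm\sqrt5)/2$;
\item[(c)] the $y_i$ are the numbers $4\cos^2(i\pi/7)$, $i=1,2,3$.
\end{itemize}

In case (a), $(X^2+mX+q)^e$ is the Weil polynomial of an abelian variety for
some $e\in\{1,2,3\}$. Let $v\geq1$ be the $2$-adic valuation of $m$. If $v<n/2$,
the Newton polygon has slope $v/n$ with multiplicity $e$, so $n$ divides $ev$.
Hence $v\geq n/3$ in all cases. The positive integer $4q-m^2$ is then divisible
by a power of $2$ which is at least $2^{2n/3}$. Since
$4q-m^2\leq 2m<2^{2+n/2}$, we get $n<12$. The even values of $m$ in this range
are $22$ (for $n=7$) and $90$ (for $n=11$), and for these $v=1<n/3$.

In case (b), $\prod(X-x_i)$ is a product of two integral polynomials with
resultant $\pm1$. By a result of Serre this cannot happen for a Jacobian
\cite[Thm.~1(a)]{HL}.

In case (c) the defect is $2$, and $x_i\leq 2\sqrt q$ gives the stated
inequality.
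\end{proof}

\section{Quartics in characteristic two}\label{Two}
In this section $k=\F_q$, where $q=2^n$ with $n\geq3$ odd. Let $\Tr:k\to\F_2$ be
the trace, so that $\Tr(1)=1$, and put $\psi(x):=(-1)^{\Tr(x)}$. For $a\in k^*$
let
$$K(a):=\sum_{x\in k^*}\psi(x+a/x)$$
be the Kloosterman sum. It satisfies $K(a^2)=K(a)$. Note that cubing is a
bijection of $k$. We use the following facts.

\begin{itemize}
\item[(K1)] The ordinary elliptic curves over $k$ are the curves
$y^2+xy=x^3+\beta x^2+a$ with $a\neq0$. Such a curve has $j$-invariant $1/a$ and
$q+1+\psi(\beta)K(a)$ rational points. Moreover $K(a)\equiv3\bmod4$.
\item[(K2)] Let $t\equiv3\bmod4$ and $d:=t^2-4q<0$, and let $h(d)$ be the class
number of the order of discriminant $d$. There are $h(d)$ elements $a\in k^*$
such that $K(a)=t$ and the endomorphism ring of $y^2+xy=x^3+a$ has discriminant
$d$. For $a=1$ this ring has discriminant $-7$.
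\item[(K3)] $K(b^3)$ is divisible by $3$ if and only if $\Tr(b)=0$, that is, if
and only if $b=s^4+s$ for some $s\in k$.
\end{itemize}
For (K1) and (K2) see \cite{Deu}, \cite{Wat} and \cite{LW}. Fact (K3) is also
known. Since $3\mid q+1$, we have $3\mid K(b^3)$ exactly when $y^2+xy=x^3+b^3$
or its quadratic twist has a rational point of order $3$. This means that the
$3$-division polynomial $x^4+x^3+b^3$ has a root in $k$, and $x=b/s$ turns this
equation into $s^4+s=b$.

The curves we use are the quartics
\begin{equation}\label{quartic}
(x^2+xy+y^2)^2+xy(x+y)z+\beta(x^2+xy+y^2)z^2+\gamma z^4=0.
\end{equation}
They are twists of Top's curves $D_{\beta,\gamma}$ \cite[\S~4]{Top}, and
$\beta=\gamma=1$ gives his exceptional curve with $24$ points over $\F_8$.
Mestre \cite{Me} studied the corresponding family in odd characteristic.

\begin{lem}\label{count}
Let $b,c,u\in k^*$ satisfy $u^4+u=b+c$. Put $\beta:=b/u$ and $\gamma:=b^3c/u^4$.
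Then \eqref{quartic} defines a curve $C(b,c,u)$ of genus $3$. Its Jacobian is
isogenous to $E_1^2\times E_2$, where $E_1,E_2$ are elliptic curves over $k$ with
\begin{align*}
\#E_1(k)&=q+1+\psi(b/u)\,K(b^3),\\
\#E_2(k)&=q+1+\psi(b/u)\,\psi(u^3+bu^2)\,K(c^3).
\end{align*}
\end{lem}

\begin{proof}
Put $P(w):=w^2+\beta w+\gamma$. One has $P(\beta^2)=b^3$ and
$\gamma/\beta^4=c/b$. Consider the cubic
$$Z^3+wZ+P(w)$$
over $k(w)$. If its roots are $x,y,x+y$, then $w=x^2+xy+y^2$ and
$P(w)=xy(x+y)$. So its splitting field is $k(x,y)$, and $x,y$ satisfy
\eqref{quartic} with $z=1$.

Adjoining one root gives the curve $E_1$ with equation $Z^3+wZ+P(w)=0$. The
substitution $Z=X+\beta$, $w=Y+\beta^2$ turns this into
$Y^2+XY=X^3+\beta X^2+b^3$, so (K1) gives $\#E_1(k)$.

The cyclic permutations of the roots fix $W:=x^3+x^2y+y^3$, which satisfies
$W^2+PW=w^3+P^2$. The quadratic resolvent is therefore the curve
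$$E_2:\quad v^2+v=1+w^3/P(w)^2.$$
Let $w_1,w_2$ be the roots of $P$. We have
$$\frac{w^3}{P(w)^2}=\sum_{i=1}^2\left(\frac{w_i^3}{\beta^2(w+w_i)^2}
+\frac{w_i^2}{\beta^2(w+w_i)}\right).$$
The two terms with a double pole add up to a square in $k(w)$. After a change of
$v$ we may replace this square by its square root. In terms of
$\xi:=(w+w_2)/(w+w_1)$ the equation of $E_2$ then reads
$$v^2+v=1+\alpha_1+\alpha_2+\alpha_1\xi+\alpha_2/\xi,\qquad\mbox{where }\
\alpha_i^2=w_i^3(w_i+\beta^2)/\beta^6 .$$
Here
$$(\alpha_1\alpha_2)^2=\gamma^3P(\beta^2)/\beta^{12}=c^3,\qquad
(\alpha_1+\alpha_2)^2=\beta^{-2}+\beta^{-1}+\gamma/\beta^3 .$$
In particular the right hand side has two simple poles, so $E_2$ is
geometrically irreducible of genus $1$.

Let $S$ be the sum of $\psi(\alpha_1\xi+\alpha_2/\xi)$ over all
$w\in{\mathbb P}^1(k)$ other than $w_1,w_2$. If $\psi(\gamma/\beta^2)=1$, then
$w_i\in k$ and $\xi$ runs through $k^*$, so $S=K(\alpha_1\alpha_2)=K(c^3)$.
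Otherwise $\alpha_1\xi$ runs through the elements of $\F_{q^2}$ of norm
$\alpha_1\alpha_2$, and $\alpha_1\xi+\alpha_2/\xi$ is their trace to $k$. Every
element of $k$ occurs twice in total, either as such a trace or as
$x+\alpha_1\alpha_2/x$ with $x\in k^*$. Hence $S=-K(c^3)$ in this case. It
follows that
$$\#E_2(k)=q+1+\psi\bigl(1+\gamma/\beta^3+\gamma/\beta^2\bigr)K(c^3).$$
Using $c=b+u^4+u$ one finds
$$1+\gamma/\beta^3+\gamma/\beta^2=1+c/u+bc/u^2=(b/u)^2+u^3+bu^2,$$
which gives the formula for $\#E_2(k)$.

As $E_1$ and $E_2$ are geometrically irreducible, the cubic has Galois group
$S_3$ over $\bar k(w)$. For an $S_3$-cover of ${\mathbb P}^1$, the idempotent
relation of \cite[Thm.~B]{KR} shows that the Jacobian is isogenous to
$E_1^2\times E_2$. So the genus is $3$, and the quartic is smooth.
\end{proof}

Our aim is the following statement, which is not restricted to $t$ near $m$.

\begin{prop}\label{cube}
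Let $t$ be odd with $t^2<4q$. Assume that $t\equiv1\bmod4$, or that $n\geq11$
and $t^2-4q\neq-7$. Then there is a curve of genus $3$ over $k$ whose Jacobian
is isogenous to $E^3$, where $E$ is an elliptic curve with $q+1+t$ points. This
curve has $q+1+3t$ rational points.
\end{prop}

The proof needs a lower bound for a class number.

\begin{lem}\label{class}
Let $n\geq11$, and let $t$ be an odd multiple of $3$ with $t^2<4q$. Then
$h(t^2-4q)>n$.
\end{lem}

\begin{proof}
Put $D:=2^{n+2}-t^2$, and define $r\geq0$ by $4^{r+1}<D\leq4^{r+2}$. We have
$-D\equiv1\bmod24$. Take $A=2^i3^j$ with $i,j\geq0$ and $i+2j\leq r$. The
congruence $B^2\equiv-D\bmod4A$ has $1$, $2$ or $4$ solutions with $-A<B\leq A$,
according as $A$ has $0$, $1$ or $2$ prime divisors. Since $4A^2<D$, each
solution gives a reduced primitive form $(A,B,\ast)$ of discriminant $-D$. Thus
$$h(-D)\geq\#\{(i,j)\in\Z^2:\ |i|+2|j|\leq r\}=r^2+r+1 .$$
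Suppose that $r^2+r+1\leq n$. We derive a contradiction.

F.~Beukers \cite[Cor.~1 and 2]{Be} proved that $x^2+D=2^N$ with $D\neq0$ implies
$N<435+10\log_2|D|$, and that it implies $N<18+2\log_2|D|$ if $|D|<2^{96}$. If
$D\geq2^{96}$, then $r\geq46$ and $r^2+r+1\leq n<473+20r$, which is impossible.
Hence $r^2+r+1\leq n<24+4r$, so $r\leq6$ and $n\leq47$.

For $n=11,13,\ldots,47$ the values of $m$ are
\begin{gather*}
90,\ 181,\ 362,\ 724,\ 1448,\ 2896,\ 5792,\ 11585,\ 23170,\ 46340,\ 92681,\\
185363,\ 370727,\ 741455,\ 1482910,\ 2965820,\\
5931641,\ 11863283,\ 23726566.
\end{gather*}
None is an odd multiple of $3$. Hence $|t|\leq m-1$ and $D>2m-1$. For
$n=11,13,15$ we even have $|t|\leq87,177,357$, so that $D\geq623,1439,3623$
respectively.

On the other hand, $r^2+r+1\leq n$ gives $D\leq256$ for $n=11$, $D\leq1024$ for
$n\leq19$, $D\leq4096$ for $n\leq29$, and $D\leq65536$ for $n\leq47$. In each
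case the two bounds are incompatible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cube}]
Call a triple $(b,c,u)$ as in Lemma~\ref{count} {\sl balanced} if
$K(b^3)=K(c^3)$ and $\Tr(u^3+bu^2)=0$. In that case $E_1$ and $E_2$ are
isogenous, and both have $q+1+\psi(b/u)K(b^3)$ points.

If $t\equiv1\bmod4$, choose $b$ with $K(b^3)=-t$. The triple $(b,b^4,b)$ is
balanced and has $\psi(b/u)=-1$, so it gives the required curve.

Now let $t\equiv3\bmod4$. We change the sign by interchanging $E_1$ and $E_2$,
an idea which Mestre \cite[\S~3.1]{Me} used in characteristic $3$. If $(b,c,u)$
is balanced then so is $(c,b,u)$, because $(b+c)u^2=u^6+u^3$ has trace $0$.
Furthermore
$$\psi(b/u)\,\psi(c/u)=\psi(u^3+1)=-\psi(u^3).$$
It therefore suffices to find a balanced triple with $K(b^3)=t$ and
$\Tr(u^3)=0$, for then one of $C(b,c,u)$ and $C(c,b,u)$ is as required. There
are two cases.

(1). Suppose $3\nmid t$. By (K2) there is $b\neq1$ with $K(b^3)=t$, and
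$\Tr(b)=1$ by (K3). The equation $u^2+u=b+1$ has two solutions $u$ and $u+1$ in
$k$, both nonzero. Since $(u+1)^3+u^3=b$ has trace $1$, we may assume
$\Tr(u^3)=0$. Now $u^4+u=b+b^2$, and $u^3+bu^2=u^4+u^2$ has trace $0$. So
$(b,b^2,u)$ is a triple of the desired kind.

(2). Suppose $3\mid t$. By (K2) and Lemma~\ref{class} there are distinct
$b_0,\ldots,b_n$ with $K(b_i^3)=t$. By (K3) we can write $b_i=s_i^4+s_i$.
Replacing $s_i$ by $s_i+1$ changes $\Tr(s_i^3)$, so we may assume
$\Tr(s_i^3)=0$. Let $i\neq j$ and $u:=s_i+s_j$. Then $u^4+u=b_i+b_j$, and
$$\Tr(u^3+b_iu^2)=\Tr(u^3+s_i^2u+s_iu^2)=\Tr(s_i^3+s_j^3)=0 .$$
Hence $(b_i,b_j,u)$ is balanced. Moreover $\Tr(u^3)=\langle s_i,s_j\rangle$,
where
$$\langle x,y\rangle:=\Tr(x^2y+xy^2)$$
is an alternating bilinear form on the $\F_2$-vector space $k$.

We finish with the rank argument familiar from Berlekamp's `oddtown' theorem.
Suppose $\langle s_i,s_j\rangle=1$ for all $i\neq j$. The Gram matrix of
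$s_0,\ldots,s_n$ is then $I+J$, with $J$ the all-ones matrix. Its size $n+1$ is
even, so $(I+J)^2=I$ over $\F_2$. Thus the $n+1$ elements $s_i$ are linearly
independent, although $k$ has dimension $n$. So some pair $i\neq j$ has
$\Tr(u^3)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{even}]
For even $n\geq6$ an optimal curve exists by \cite{NR1}. Let $n\geq7$ be odd,
and let $t$ be the odd one of $m$ and $m-1$. For $n=7$ and $n=9$ we have $t=21$
and $t=45$. By Nagell \cite{Na}, the only solution of $t^2+7=2^{n+2}$ with
$n\geq11$ and $t>0$ is $t=181$. These three values are $\equiv1\bmod4$, so
Proposition~\ref{cube} always applies. It gives an optimal curve if $m$ is odd,
and a curve with $q+3m-2$ points if $m$ is even. Proposition~\ref{upper}
completes the proof.
\end{proof}

\section{Constructions of hyperelliptic curves with many points}\label{Hyp}
The sign problem does not arise for hyperelliptic curves. We construct
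hyperelliptic Jacobians isogenous to $E^3$, first over $\C$. We start from the
product of the three curves $2$-isogenous to $E$, and change the way in which
the diagonal copy of $E$ is glued to its complement along the $3$-torsion. The
same kind of gluing, starting from $E^3$, underlies Mestre's quartics
\cite[\S~2]{Me}.

Let $E=\C/T$, and let $\langle\ ,\,\rangle$ now denote its Riemann form. Let
$T_1,T_2,T_3$ be the lattices containing $T$ with index $2$. Fix an automorphism
$g$ of $T/3T$ with $g^2=-1$. There are six of these, all of determinant $1$.
For $x\in\C^3$ write $s=s(x):=x_1+x_2+x_3$. Let $\Lambda$ be the lattice of all
$x\in\C^3$ such that
$$2s\in T,\qquad 3x_i\in T_i,\qquad 6x_i\equiv(1-g)(2s)\bmod3T
\qquad(i=1,2,3).$$
Then $3T^3\subset\Lambda\subset\frac16T^3$. Put
$B(x,y):=2\sum_i\langle x_i,y_i\rangle$.

For primes $\ell\neq3$ we have
$\Lambda\otimes\Z_\ell=(T_1\oplus T_2\oplus T_3)\otimes\Z_\ell$. For $\ell=3$,
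lift $g$ to $\tilde g\in{\rm SL}(T\otimes\Z_3)$. Then $\Lambda\otimes\Z_3$ is
the image of $T^3\otimes\Z_3$ under the map which is the identity on $\{s=0\}$
and $\tilde g^{-1}$ on the diagonal, and this map preserves $B$. So $B$ is
unimodular on $\Lambda$, and $X(E,g):=\C^3/\Lambda$ is a principally polarized
abelian threefold.

Multiplication by $3$ identifies $\Lambda/2\Lambda$ with $\bigoplus T_i/2T_i$.
Define
$$Q(x):=\#\{i:\ 3x_i\in T\setminus2T_i\}\bmod2 .$$
On each summand $Q$ takes the value $1$ exactly once. Hence $Q$ is a quadratic
form with polar form $B\bmod2$ and Arf invariant $0$, that is, an even theta
characteristic.

\begin{lem}\label{theta}
The theta constant of $X(E,g)$ with characteristic $Q$ is zero.
\end{lem}

\begin{proof}
We compare with $\eta^3$ at the cusp. This way of proving that a Siegel modular
form vanishes along a modular curve is standard; see for instance \cite{PY}.

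The pair $(X(E,g),Q)$ does not depend on the numbering of the $T_i$. We claim
that up to isomorphism it depends only on $(E,\pm g)$. The reflection
$x\mapsto x-\frac23(s,s,s)$ preserves $B$ and changes $s$ into $-s$. It maps the
lattice for $g$ to the lattice for $-g$, since
$6x_i-4s\equiv(1+g)(-2s)\bmod 3T$. On $\bigoplus T_i/2T_i$ it adds
$v=(2s,2s,2s)$ to $3x$. Here $B(3x,v)=12\langle s,s\rangle=0$, and $2s$ lies
outside $2T_i$ for either two or none of the indices $i$. So the reflection
preserves $Q$, which proves the claim.

The six choices of $g$ are conjugate under ${\rm SL}_2(\F_3)$. We may therefore
take $T=\Z+\Z\tau$ with $\im\tau>0$, and $g(1)=\tau$, $g(\tau)=-1$. Let
$T_1,T_2,T_3$ contain $\frac12,\frac\tau2,\frac{1+\tau}2$ respectively. Define
vectors $a_i,b_i$ by
$$\begin{array}{ll}
6a_1=(9,0,0),\qquad&6b_1=(4+2\tau,\,-2-\tau,\,1-\tau),\\
6a_2=(3,6,0),&6b_2=(-1,\,2+3\tau,\,2),\\
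6a_3=(3,0,6),&6b_3=(2,\,2,\,-1+3\tau).
\end{array}$$
They lie in $\Lambda$. With $\langle\tau,1\rangle=1$ they satisfy
$B(b_j,a_i)=\delta_{ij}$ and $B(a_i,a_j)=B(b_i,b_j)=0$, so they form a
symplectic basis. The period matrix, defined by $b_j=\sum_i\Omega_{ij}a_i$, is
$\Omega=R+\tau G$ with
$$R=\frac16\begin{pmatrix}3&-2&1\\-2&2&2\\1&2&-1\end{pmatrix},\qquad
G=\frac16\begin{pmatrix}2&-1&-1\\-1&3&0\\-1&0&3\end{pmatrix}.$$
The values of $Q$ are $0,1,1$ on the $a_i$ and $1,1,1$ on the $b_i$. So the
theta constant is
$$\theta(\tau)=\sum_{\nu\in\Z^3+(0,\frac12,\frac12)}
\exp\bigl(\pi i\,(\tau\,\nu G\nu^t+\nu R\nu^t+\nu_1+\nu_2+\nu_3)\bigr).$$
We have
\begin{equation}\label{form}
6\,\nu G\nu^t=\tfrac43\nu_1^2+3(\nu_2-\tfrac13\nu_1)^2+3(\nu_3-\tfrac13\nu_1)^2 .
\end{equation}
The least value of $\nu G\nu^t$ in the sum is therefore $\frac14$. It is taken
exactly at
$$\pm(0,\tfrac12,-\tfrac12),\qquad\pm(1,\tfrac12,\tfrac12),\qquad
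\pm(0,\tfrac12,\tfrac12).$$
At these three pairs, $\nu R\nu^t+\nu_1+\nu_2+\nu_3$ is congruent modulo $2$ to
$-\frac3{24}$, $\frac{13}{24}$ and $\frac{29}{24}$. These values increase in
steps of $\frac23$, so the six terms cancel.

Dedekind's function $\eta$ has no zeros, and $\eta^3\sim\exp(\pi i\tau/4)$.
Hence $\theta/\eta^3$ is holomorphic on the upper half plane, and it tends to
$0$ as $\im\tau\to\infty$.

By the theta transformation formula, $(\det\im\Omega)^{1/4}|\theta|$ depends
only on the isomorphism class of $(X(E,g),Q)$. Likewise
$(\im\tau)^{3/4}|\eta|^3$ depends only on $E$. So $|\theta/\eta^3|$ depends only
on $(E,\pm g)$. The substitution $\tau\mapsto\tau+1$ permutes the three pairs
$\pm g$ cyclically. Every value of $|\theta/\eta^3|$ is thus taken on the union
of three translates of the standard fundamental domain of ${\rm SL}_2(\Z)$, and
so $|\theta/\eta^3|$ attains a maximum. By the maximum principle $\theta/\eta^3$
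is constant, and hence zero.
\end{proof}

\begin{lem}\label{indec}
If the polarized variety $X(E,g)$ is decomposable, then $\End(E)$ is an
imaginary quadratic order of discriminant at least $-16$.
\end{lem}

\begin{proof}
A decomposable threefold has a factor $F$ of dimension one. The projection onto
$F$ is given by a Hermitian projector $e$ of rank $1$ on $\C^3$ with
$e\Lambda\subset\Lambda$. Put
$$r_0=(1,1,1),\quad r_1=(0,1,-1),\quad r_2=(-1,0,1),\quad r_3=(1,-1,0).$$
Since $Tr_i\subset\Lambda$, the map $y\mapsto e(yr_i)$ defines a homomorphism
$f_i:E\to F$. Its degree is $d_i=2\|e(r_i)\|^2$. From $\sum r_i^tr_i=3I$ and
$r_1+r_2+r_3=0$ we get
$$d_0+d_1+d_2+d_3=6,\qquad f_1+f_2+f_3=0 .$$

If $f_1$ and $f_2$ are independent over $\Z$, then $\hat f_1f_2$ generates a
quadratic order whose discriminant has absolute value
$$4d_1d_2-(d_3-d_1-d_2)^2\leq(d_1+d_2+d_3)^2/3\leq12 .$$
Suppose next that $f_1,f_2,f_3$ span a group of rank $1$ and that $f_0$ is
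independent of it. At least two of $f_1,f_2,f_3$ are nonzero, so one of them has
$0<2d_i\leq 6-d_0$. Then $\hat f_if_0$ generates a quadratic order whose
discriminant has absolute value at most $4d_id_0\leq16$.

It remains to exclude that all four $f_i$ span a group of rank $1$. In that case
$\ker e$ contains a rational plane, so $e$ is a rational matrix. Then $e$ splits
the lattice $\im(\Lambda)$ as an orthogonal sum. Up to scaling, this lattice is
$\Z^3$ with the form \eqref{form}, which has minimum $2$. The basis vectors have
norms $2,3,3$. These are less than $4$, so each basis vector lies in one of the
two summands. The first is not orthogonal to either of the others, so all three
lie in the same summand. This is a contradiction.
\end{proof}

An indecomposable principally polarized abelian threefold over $\C$ is a
Jacobian \cite{OU}, and the curve is hyperelliptic exactly when an even theta
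constant vanishes. So $X(E,g)$ is a hyperelliptic Jacobian for every $E$ other
than the exceptions in Lemma~\ref{indec}.

\begin{proof}[Proof of Proposition~\ref{odd}]
Let $\pi$ be a root of $X^2+tX+q$. Put $c=2$ if $D\equiv1\bmod3$, and $c=6$ if
$9\mid D$. Since $t\equiv q+1\bmod4$, the number $\delta:=-D/c^2$ is an integer
congruent to $0$ or $1$ modulo $4$. By assumption $\delta<-16$. If $\mathcal O$
is the order of discriminant $\delta$, then $\Z[\pi]=\Z+c\,\mathcal O$.

By \cite{Deu}, \cite{Wat} there is an ordinary elliptic curve $E_0/\F_q$ with
Frobenius $\pi$ and endomorphism ring $\mathcal O$. Let $\mathcal E$ be its
canonical lift to the Witt ring $W=W(\F_q)$. Embed an algebraic closure of the
fraction field of $W$ in $\C$, and write $E=\mathcal E_\C=\C/T$. Then
$\End(E)=\mathcal O$.

Choose $g$ commuting with $\pi$, as follows. If $c=6$, then $\pi$ is a scalar on
$T/3T$ and any $g$ will do. If $c=2$, then $\delta\equiv2\bmod3$, so
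$\mathcal O/3\mathcal O=\F_9$, and we take for $g$ a square root of $-1$ in this
field. In both cases $\pi\in\Z+2\mathcal O$ preserves each $T_i$. Hence
$\pi\Lambda\subset\Lambda$.

Thus $X(E,g)$ is the quotient of $E^3$ by the $\pi$-stable subgroup
$\Lambda/3T^3$ of $E^3[18]$. Since $q$ is prime to $6$, the Galois action on
this torsion is unramified, with Frobenius acting as $\pi$. So the subgroup
extends to an \'etale subgroup scheme of $\mathcal E^3$ over $W$. The quotient
is a principally polarized abelian scheme over $W$. Its special fibre $X_0$ is
isogenous to $E_0^3$ over $\F_q$.

For both fibres, the geometric endomorphisms are the matrices over
$\mathcal O[\frac16]$ which preserve $\Lambda\otimes\Z_2$ and
$\Lambda\otimes\Z_3$. A decomposition of $X_0$ over $\overline{\F}_q$ would
therefore lift to $X(E,g)$, and Lemma~\ref{indec} shows that there is none.

The hyperelliptic curve with Jacobian $X(E,g)$ has a stable reduction whose
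polarized Jacobian is $X_0\otimes\overline{\F}_q$. As this is indecomposable,
the reduction is smooth. It is hyperelliptic, because the involution extends and
acts as $-1$ on the Jacobian. By the precise form of Torelli's theorem
\cite[Appendix]{La1}, a principally polarized abelian variety over $\F_q$ which
is geometrically a hyperelliptic Jacobian is the Jacobian of a curve over
$\F_q$. This curve has $q+1+3t$ rational points.

It remains to compute the density. For $a$ prime to $36$ and $H=x^{1/3}$, the
prime number theorem in almost all short intervals (a consequence of Huxley's
density estimate, see \cite{Ko}) states that
$$\int_x^{2x}\Bigl|\sum_{\substack{y<p\leq y+H\\ p\equiv a\bmod36}}\log p
-\frac H{12}\Bigr|\,dy=o(Hx).$$
The $y\in[x,2x]$ for which $[2\sqrt y]$ lies in a given class modulo $36$ form
$O(\sqrt x)$ intervals, of total length $\sim x/36$. Integrate over these
intervals and divide by $H$. The end points contribute
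$O(\sqrt x\,H\log x)=o(x)$. It follows that the pairs $(p,m)$ are
equidistributed in $(\Z/36\Z)^*\times\Z/36\Z$.

The condition $m\equiv p+1\bmod4$ holds for $\frac14$ of these classes.
Independently of this, $4p-m^2\equiv1\bmod3$ holds for $\frac12$ of them, and
$4p-m^2\equiv0\bmod9$ for $\frac19$. Finally $p\nmid m$ for $p\geq5$, and only
$O(\sqrt x)$ primes $p\leq x$ have $4p-m^2\leq576$. The density is therefore
$\frac14(\frac12+\frac19)=\frac{11}{72}$. The same count applies to $t=m-1$, and
the two sets of primes are disjoint because $t$ must be even.
\end{proof}

\end{document}
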